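# Optical absorption at finite temperature determines the order of a Frenkel chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the structure of a one-dimensional lattice is recorded in the absorption spectrum of its Frenkel excitons in the presence of lattice vibrations. For any bounded stationary arrangement of site energies, we prove that the temperature dependence of the spectrum determines the whole diffraction pattern. If there are finitely many kinds of centers, it determines the frequency of every finite pattern up to mirror reflection, which is the most that absorption can do. Both results take the form of exact sum rules, valid at every coupling strength and in any temperature range. Among binary chains, the Fibonacci lattice is identified by one spectrum at any single temperature. Hence no critical number of coherently bound centers is needed for excitons to record long-range order.

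## I. Introduction

Aperiodic chains have optical spectra unlike those of periodic or random chains, and this has long suggested using light to determine their structure. For Frenkel excitons in Fibonacci lattices, Maciá and Domínguez-Adame found characteristic absorption lines [1]. Domínguez-Adame related the satellite lines to the Fourier transform of the lattice by perturbation theory at zero temperature [2]. Rodríguez and Domínguez-Adame [3] added lattice vibrations in the model of Schreiber and Toyozawa [4]. For one choice of parameters they found numerically that the strongest satellite is resolved at 300 K but not at 800 K, and they inferred that about 15 coherently bound centers are needed to probe the long-range order. Later studies of disordered Fibonacci chains concern mainly localization and multifractality [5].

These works go from the lattice to the spectrum, whereas a probe must work in the opposite direction. Theorems of Borg–Marchenko type recover a chain from its Weyl functions [6], but these are local data without thermal or spatial averaging. Moments of the momentum-resolved dynamical structure factor have recently been used to recover disorder distributions under a rank condition [7]. The recovery of a periodic potential from temperature-dependent data has been considered for classical diffusion [8]. We know of no uniqueness theorem for thermally averaged absorption. Even diffraction falls short of uniqueness, since it cannot distinguish the Rudin–Shapiro chain from a random one [9].

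In this paper we solve the inverse problem for the model of Ref. [3] with any finite number of kinds of centers. Our main result is that two ergodic chains of this type have the same spectra over a range of temperatures if and only if they are statistically identical or mirror images. No assumption is made on the type of order or on the size of the parameters. For arbitrary bounded site energies we recover the structure factor exactly, which extends the perturbative link of Ref. [2] to all couplings and temperatures.

## II. Physical model at zero temperature

The centers occupy a regular chain and are described, with $\hbar=1$ and $J>0$, by

$$
\mathcal H=\sum_n V_n a_n^\dagger a_n-J\sum_n\left(a_n^\dagger a_{n+1}+a_{n+1}^\dagger a_n\right). \tag{1}
$$

We write $H$ for its one-exciton matrix. By a *chain* we mean a bounded stationary real sequence $(V_n)$, with average $\langle\cdot\rangle$. For a periodic or Fibonacci lattice this is the average over positions. The *structure factor* is the Fourier transform of $\langle V_0V_d\rangle$.

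When the $V_n$ take finitely many values, a *word* $u$ is a finite string of consecutive energies. Its frequency is $\nu(u)$ and its mirror image is $\bar u$. The Fibonacci lattice $ABAABABA\ldots$ has two energies $V_A\ne V_B$. It is ergodic and mirror symmetric, and it contains exactly $L+1$ words of each length $L$ [10].

For $N$ centers with normalized eigenstates $\psi_k$, the absorption spectrum is the resonant line [2]

$$
\mu(dE)=\frac1N\sum_k\Big|\sum_n\psi_k(n)\Big|^2\delta(E-E_k)\,dE. \tag{2}
$$

The measured line shape is its convolution with a Lorentzian of half-width $\alpha$. This multiplies the smooth Fourier transform of $\mu$ by $e^{-\alpha|t|}$, so the line shape determines both $\alpha$ and $\mu$. We therefore work with $\mu$.

## III. Exciton-phonon problem

As in Refs. [3,4], vibrations replace $V_n$ by $V_n+\xi_n$. The $\xi_n$ are centered Gaussian variables, independent of each other and of $V$, with variance

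$$
D^2=4gJk_BT,\qquad g>0. \tag{3}
$$

Denote their average by an overbar. As $N\to\infty$, the moments of the averaged spectrum converge to

$$
m_k=\Big\langle\overline{\sum_n (H^k)_{0n}}\Big\rangle=\sum_{j\le k/2}m_{kj}D^{2j},\qquad m_{kj}=\langle M_{kj}\rangle. \tag{4}
$$

Here $M_{kj}$ is a polynomial in finitely many $V_n$, invariant under $n\to-n$. Since $|m_k|\le(C\sqrt k)^k$, these moments define a unique limiting spectrum $\mu_T$.

The constants of the model can be read from the spectra. The variance of $\mu_T$ is a constant plus $D^2$, and its third central moment is a constant plus $2JD^2$. Two temperatures thus determine $J$ and $g$, which we regard as fixed from now on.

We shall use the generating function $Z=\overline{\sum_n(e^{-tH})_{0n}}$ as a formal power series in $t$. Expanding in the hopping and taking the Gaussian average gives

$$
Z=\sum_\gamma (Jt)^{|\gamma|}\int dy\,\prod_x\frac{y_x^{n_x-1}}{(n_x-1)!}\,
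\exp\Big(-t\sum_xV_xy_x+\omega\sum_xy_x^2\Big),\qquad \omega=\tfrac12D^2t^2. \tag{5}
$$

The sum runs over nearest-neighbor walks $\gamma$ starting at 0, with $|\gamma|$ steps and $n_x$ visits to site $x$. The index $x$ runs over the visited sites. The variable $y_x\ge0$ is the fraction of time spent at $x$, and $dy=\delta(1-\sum y_x)\prod dy_x$.

We now treat $t$ and $\omega$ as independent and write $Z=\sum_kt^kZ_k(\omega)$. Each $Z_k$ involves finitely many walks and is entire in $\omega$. Comparison with (4) gives

$$
Z_k(\omega)=(-1)^k\sum_{j\ge0}\frac{(2\omega)^j}{(k+2j)!}\,M_{k+2j,\,j}. \tag{6}
$$

## IV. Analytical results and discussions

We say that a quantity obeys a *thermal sum rule* on a class of chains if there is an integer $K$ with the following property. For any distinct temperatures $T_1,\dots,T_K$ there are polynomials $P_1,\dots,P_K$ such that, for every chain in the class, the quantity equals

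$$
\sum_{i=1}^K\int P_i(E)\,\mu_{T_i}(dE). \tag{7}
$$

**Theorem 1.**

(a) *On the class of all chains, each $\langle(V_1+\dots+V_r)^k\rangle$ and each $\langle V_0V_d\rangle$ obeys a thermal sum rule.*

(b) *Let $\mathcal V$ be any finite set of energies. On the class of chains with values in $\mathcal V$, the quantity $\nu(u)+\nu(\bar u)$ obeys a thermal sum rule for every word $u$.*

**Corollary.** *Two chains with the same spectra at infinitely many temperatures have the same structure factor. If one of them takes finitely many values, they also have the same $\nu(u)+\nu(\bar u)$ for all words. If in addition both are ergodic, their laws are equal or mirror images. Conversely, equality of all $\nu(u)+\nu(\bar u)$ implies equality of the spectra at all temperatures.*

Indeed, part (a) gives the structure factor and, with $r=1$, the distribution of $V_0$. Both chains therefore use the same energies, and part (b) applies. The third claim follows from uniqueness of the ergodic decomposition. The converse follows from the mirror symmetry of $M_{kj}$.

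The proof of Theorem 1 separates (5) into contributions in which the exciton shares its time equally among $r$ sites. Their leading terms give (a). The full two-site contribution gives (b).

**Step 1. Reduction to a linear statement.** Let $\Phi$ be a linear functional on polynomials in the $V_n$. Assume that it is invariant under translations and reflections and that $\Phi[M_{kj}]=0$ for all $k,j$. We assume neither positivity nor continuity. In case (b), polynomials are regarded as functions on $\mathcal V^{\mathbb Z}$, so they include every function of finitely many sites. We shall prove

$$
\Phi[(V_1+\dots+V_r)^k]=0\ \text{ in both cases},\qquad \Phi=0\ \text{ in case (b)}. \tag{8}
$$

This suffices, because a vector annihilated by every functional that vanishes on a subspace belongs to that subspace. Each function in question is then a finite combination of the $M_{kj}$ and of differences between a function and its translate or mirror image. Averaging over the chain and its mirror image removes these differences. The finitely many $m_{kj}$ that remain have the form (7), by polynomial interpolation in $D^2$ in (4). Finally, $2\langle V_0V_d\rangle$ for $d\ge1$ is the second difference of $\langle(V_1+\dots+V_r)^2\rangle$ at $r=d$.

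By (6), our hypothesis says that $\Phi[Z_k(\omega)]=0$ for all $k$ and all complex $\omega$.

**Step 2. Separation according to the number of sites.** Fix $k$, put $\omega=i\Omega$ and let $\Omega\to+\infty$. We apply stationary phase [11] to the finitely many integrals in $Z_k$. The domains are simplices, so we spell out the treatment of the boundary.

At a point which is not the center of a face, two positive coordinates differ, say $y_a\ne y_b$. The field $\partial/\partial y_a-\partial/\partial y_b$ is locally tangent to the boundary and does not annihilate the phase. Integration by parts shows that a neighborhood of the point contributes less than any power of $1/\Omega$.

Now take the center of the face spanned by a set $\Lambda$ of $r$ sites, including the cases of a vertex and of the whole simplex. Put $\sigma=\sum_{x\notin\Lambda}y_x$, and write $y_a=(1-\sigma)/r+\eta_a$ for $a\in\Lambda$, with $\sum\eta_a=0$. Then

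$$
\sum_xy_x^2=\frac1r+|\eta|^2-\frac{2\sigma}{r}+\varphi,\qquad
\varphi=\frac{\sigma^2}{r}+\sum_{x\notin\Lambda}y_x^2. \tag{9}
$$

The factor $e^{\omega\varphi}$ may be expanded in powers. To see this, replace $\varphi$ by $\theta\varphi$ and use Taylor's formula in $\theta\in[0,1]$. The $j$th derivative carries $\omega^j\varphi^j$, and $\varphi^j$ has degree $2j$ in the outer variables $y_x$, $x\notin\Lambda$. The phase has a nonzero derivative in each of them, so $2j$ integrations by parts give $O(\Omega^{-j})$ uniformly in $\theta$.

What remains are Gaussian integrals over $\eta$ and endpoint integrals, which are evaluated by

$$
\int_0^\infty y^je^{-2\omega y/r}\,dy=j!\,(r/2\omega)^{j+1}.
$$

Thus the face contributes

$$
e^{\omega/r}\,r^{-1/2}(-\pi/\omega)^{(r-1)/2}\times(\text{a power series in }1/\omega). \tag{10}
$$

In this series, each visit of the walk to a site outside $\Lambda$ costs at least one power of $1/\omega$.

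A finite sum $\sum_rc_re^{i\Omega/r}$ tends to zero only if every $c_r$ vanishes. Hence, for each $r$ separately, $\Phi$ annihilates every coefficient of the series (10) summed over walks and faces. The leading coefficient comes from walks that visit exactly $r$ sites. Collecting all powers of $t$ gives

$$
\Bigg[\sum_{\gamma\text{ visiting }r\text{ sites}}(Jt)^{|\gamma|}\prod_x\frac{r^{1-n_x}}{(n_x-1)!}\Bigg]\;
\Phi\big[e^{-t(V_1+\dots+V_r)/r}\big]=0. \tag{11}
$$

The first factor is a nonzero power series, so the second vanishes. This proves the first half of (8), and with it part (a). From now on the energies lie in the finite set $\mathcal V$.

**Step 3. The two-site contribution.** Take $r=2$, and put $\epsilon=1/\omega$ and $h=\epsilon t$. By translation invariance we may take $\Lambda=\{0,b\}$ with $b\ge1$ and sum over all walks that visit both sites, with any starting point.

If $b\ge2$, every step has an end outside $\Lambda$. Only finitely many $b$ and $\gamma$ then contribute at a given order in $\epsilon$. Each gives $e^{-t(V_0+V_b)/2}$ times a polynomial in $t$ and $V$.

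For $b=1$, regard $p=y_0$ and $q=y_1$ for the moment as free variables, and omit $e^{\omega\varphi}$. Replace the weight $e^{-\omega y_x}$ of each outer site by $e^{-\omega(1+w_x)y_x}$, with auxiliary variables $w_x$. The integral over $y_x$ gives $(\rho_x/t)^{n_x}$, where

$$
\rho_x=\frac{h}{1+w_x+hV_x}.
$$

The sum over walks becomes

$$
f=t\,e^{-t(pV_0+qV_1)}\sum_\gamma J^{|\gamma|}\frac{(tp)^{n_0-1}(tq)^{n_1-1}}{(n_0-1)!\,(n_1-1)!}\prod_{x\ne0,1}\rho_x^{n_x}. \tag{12}
$$

Derivatives restore what was omitted. Write $\partial_x=\partial/\partial w_x$ and $\partial=\sum_x\partial_x$. A factor $y_x$ acts as $-\epsilon\partial_x$, so $e^{\omega\varphi}$ acts as $\exp[\epsilon(\sum\partial_x^2+\frac12\partial^2)]$. The true values of $p,q$ are $\frac12-\frac\sigma2\pm\eta$. The shift by $-\sigma/2$ acts as $\exp[\frac\epsilon2\partial(\partial_p+\partial_q)]$. The average over $\eta$, with weight $e^{2\omega\eta^2}$, acts as $\exp[-\frac\epsilon8(\partial_p-\partial_q)^2]$. The contribution of $b=1$ to the series in (10) is therefore

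$$
F=e^{(h/t)\mathcal L}f\,\big|_*,\qquad
\mathcal L=\sum_x\partial_x^2+\tfrac12\partial^2+\tfrac12\partial(\partial_p+\partial_q)-\tfrac18(\partial_p-\partial_q)^2, \tag{13}
$$

where $*$ denotes the point $p=q=\frac12$, $w=0$. All series in $h$ are formal, and each coefficient involves finitely many sites.

The sum (12) can be done. The walks from $x\ge2$ to itself that stay in $[x,\infty)$ have total weight

$$
G_x=\frac1{\rho_x^{-1}-J^2G_{x+1}}=\rho_x+O(h^3). \tag{14}
$$

An excursion to the right of site 1 has weight $\Sigma_+=J^2G_2$. An initial or final piece of the walk on that side, possibly empty, has weight $U_+=1+JG_2+J^2G_2G_3+\cdots$. Define $\Sigma_-$ and $U_-$ in the same way to the left of site 0.

Erasing these pieces leaves a walk that alternates between 0 and 1. If it visits site 1 a total of $k$ times, then $j$ excursions can be inserted there in $\binom{k+j-1}{j}$ ways, and

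$$
\sum_j\binom{k+j-1}{j}\frac{(tq)^{k+j-1}}{(k+j-1)!}\,\Sigma_+^j=\frac{(tq)^{k-1}}{(k-1)!}\,e^{tq\Sigma_+}.
$$

The same holds at site 0. The alternating walks give the power series of the modified Bessel functions $I_0$ and $I_1$, as is familiar from the theory of local times [12]. With $z=2Jt\sqrt{pq}$,

$$
f=Jt\,e^{tp(\Sigma_--V_0)+tq(\Sigma_+-V_1)}
\Big[2U_-U_+I_0(z)+\Big(U_-^2\sqrt{p/q}+U_+^2\sqrt{q/p}\Big)I_1(z)\Big]. \tag{15}
$$

**Step 4. Removal of the nonadjacent pairs.** We have $I_0'=I_1$ and $I_1'=I_0-I_1/z$. Each order of $F$ in $h$ is therefore a combination of $I_0(Jt)$ and $I_1(Jt)$, with Laurent polynomial coefficients, multiplied by $e^{-t(V_0+V_1)/2}$.

The functions $e^{ct}$, $e^{ct}I_0(Jt)$ and $e^{ct}I_1(Jt)$, with $c$ real, are linearly independent over the rational functions. To prove this, consider the terms of fastest exponential growth as $t\to+\infty$ in a supposed relation. The Bessel terms carry half-integer powers of $t$ and the pure exponential carries integer powers, so they must cancel separately. The asymptotic series of $R=I_1/I_0$, which begins $1-1/(2z)$, would then be that of a rational solution of

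$$
R'=1-R/z-R^2.
$$

Such a solution has no pole at 0, and its other poles are simple with residue $+1$. The residues cannot add up to $-\frac12$, a contradiction.

The terms with $b\ge2$ are pure exponentials times polynomials. It follows that

$$
\Phi[\chi F]=0 \tag{16}
$$

whenever $\chi$ is the indicator of a given value of $V_0+V_1$.

**Step 5. A sequence of local invariants.** Expand each order of (16) as $t\to+\infty$. The asymptotic series of $I_0$ and $I_1$ may be differentiated term by term, so we may insert them directly in (15). This replaces $f$ by $\sqrt t\,e^{tS}\mathcal A_0$, where

$$
S=2J\sqrt{pq}+p(\Sigma_--V_0)+q(\Sigma_+-V_1). \tag{17}
$$

The amplitude $\mathcal A_0$ is a power series in $h$ and $1/t$. Its constant term at $*$ is $4J/\sqrt{2\pi J}$, whatever the sequence $V$.

Write $\mathcal L=Q(\nabla,\nabla)$, with $Q$ a symmetric bilinear form. Differentiation in $s$ shows that

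$$
e^{(s/t)\mathcal L}\big(e^{tS}\mathcal A_0\big)=e^{tW}\mathcal A,
$$

where $W$ and $\mathcal A$ are the power series in $s$ that start from $S$ and $\mathcal A_0$ and solve

$$
\partial_sW=Q(\nabla W,\nabla W),\qquad
\partial_s\mathcal A=2Q(\nabla W,\nabla\mathcal A)+(\mathcal LW)\mathcal A+t^{-1}\mathcal L\mathcal A. \tag{18}
$$

In particular $W$ does not depend on $t$. Setting $s=h$ and evaluating at $*$ turns $F$ into

$$
\sqrt t\,\exp\Big(t\sum_{k\ge0}e_kh^k\Big)\,\mathcal A(h,1/t). \tag{19}
$$

Here $\mathcal A$ is a power series with the same nonzero constant term as before. Each $e_k$ is a polynomial in finitely many $V_x$, invariant under $x\to1-x$. The first two are

$$
e_0=J-\tfrac12(V_0+V_1),\qquad e_1=J^2-\tfrac18(V_1-V_0)^2. \tag{20}
$$

We claim that **$\Phi$ vanishes on every joint level set of $e_0,\dots,e_k$.** Suppose that, for some $m\ge1$, the indicator $\chi$ of a level set of $e_0,\dots,e_{m-1}$ satisfies

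$$
\Phi\Big[\chi\exp\Big(t\sum_{k\ge m}e_kh^k\Big)\mathcal A\Big]=0 \tag{21}
$$

coefficient by coefficient. For $m=1$ this follows from (16).

Substitute $t=\theta h^{-m}$, which maps distinct monomials to distinct monomials. Inside the bracket, the coefficient of each power of $h$ is now $\chi e^{\theta e_m}$ times a Laurent polynomial in $\theta$. The function $e_m$ takes finitely many values, and distinct exponentials are independent over Laurent polynomials. So the identity holds separately for each value of $e_m$.

Cancel $e^{\theta e_m}$ and undo the substitution. This gives (21) for $m+1$, so (21) holds for all $m$. Its coefficient of $h^0t^0$ gives $\Phi[\chi]=0$, as claimed.

**Step 6. Dependence of the invariants on distant sites.** Let two sequences $V$ and $V'$ agree on the sites $1-n,\dots,n$, where $n\ge1$. Write $\Delta$ for a primed minus an unprimed quantity, and set

$$
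d_+=\Delta V_{n+1},\quad d_-=\Delta V_{-n},\quad v_+=V_2+\dots+V_{n+1},\quad v_-=V_{-1}+\dots+V_{-n}.
$$

Equation (14) gives $\Delta G_x=G_xG_x'(J^2\Delta G_{x+1}-\Delta V_x)$. Iterating this identity yields

$$
\Delta\Sigma_+=-J^{2n}d_+\prod_{x=2}^{n+1}\rho_x\rho_x'+O(h^{2n+2}),
$$

and similarly on the left. At $w=0$, therefore,

$$
\begin{aligned}
\Delta\Sigma_\pm&=-(Jh)^{2n}d_\pm\big[1-h(2v_\pm+d_\pm)\big]+O(h^{2n+2}),\\
\partial\Delta\Sigma_\pm&=-2n\,\Delta\Sigma_\pm+O(h^{2n+1}).
\end{aligned} \tag{22}
$$

By (18), $\Delta W$ solves the linear equation $\partial_s\Delta W=Q(\nabla W+\nabla W',\nabla\Delta W)$. Its initial value is $\Delta S=p\Delta\Sigma_-+q\Delta\Sigma_+=O(h^{2n})$. Hence at $s=h$,

$$
\Delta W=\Delta S+2h\,Q(\nabla S_0,\nabla\Delta S)+O(h^{2n+2}),\qquad S_0=S|_{h=0}.
$$

At $*$ we have $\partial_pS_0=J-V_0$, $\partial_qS_0=J-V_1$ and $\partial_xS_0=0$. Reading $Q$ from (13), we find

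$$
\Delta W|_*=\tfrac12(1-2ne_0h)(\Delta\Sigma_++\Delta\Sigma_-)+\tfrac h4(V_1-V_0)(\Delta\Sigma_+-\Delta\Sigma_-)+O(h^{2n+2}).
$$

Insertion of (22) shows that $\Delta e_k=0$ for $k<2n$ and that

$$
\Delta e_{2n}=-\tfrac12J^{2n}(d_++d_-). \tag{23}
$$

If this vanishes, so that $d_+=-d_-=d$, then

$$
\Delta e_{2n+1}=J^{2n}\,d\,\Big[v_+-v_-+d-\tfrac12(V_1-V_0)\Big]. \tag{24}
$$

In particular, $e_0,\dots,e_{2n+1}$ depend only on the word occupying the sites $-n,\dots,n+1$.

**Step 7. A parity argument.** The factor $\frac12$ in (24) allows us to tell left from right. Call the difference between two neighboring energies a *jump*, and let $\Gamma$ be an additive subgroup of $\mathbb R$. Let $u$ be a word on $-n,\dots,n+1$ whose jumps all lie in $\Gamma$ and whose central jump $V_1-V_0$ is not in $2\Gamma$.

We claim that, among words with all jumps in $\Gamma$, only $u$ and $\bar u$ have the same $e_0,\dots,e_{2n+1}$ as $u$. By (20), any such word has the same two central letters as $u$, after a reflection if necessary. Consider the first distance from the center at which the two words differ. Equation (23) forces $d_+=-d_-=d\ne0$, and (24) then forces

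$$
V_1-V_0=2(v_+-v_-+d).
$$

All letters of both words lie in $V_0+\Gamma$, and $v_+$ and $v_-$ contain equally many terms. The right side thus belongs to $2\Gamma$, a contradiction.

Now let $\Gamma_0$ be the group generated by the differences of elements of $\mathcal V$, and put $\Gamma_j=2^j\Gamma_0$. We show by induction on $j$ that $\Phi$ vanishes on the indicator of every word containing a jump outside $\Gamma_j$. For $j=0$ there is no such word.

Assume the statement for $j$, and take $u$ as above with $\Gamma=\Gamma_j$. The level set containing $u$ consists of $u$, $\bar u$, and words on which $\Phi$ already vanishes. Step 5 and mirror invariance give $2\Phi[u]=0$. Next take any word with a jump outside $\Gamma_{j+1}$. Its indicator is the sum of the indicators of its extensions to a window centered on that jump. Each extension either has a jump outside $\Gamma_j$ or is of the kind just treated. This completes the induction.

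The group $\Gamma_0$ is finitely generated and torsion free, so $\bigcap_j\Gamma_j=\{0\}$. Hence $\Phi$ vanishes on every nonconstant word. For a constant word it follows that $\Phi[aa\cdots a]=\Phi[a]$, which is zero by (11) with $r=1$. Thus $\Phi=0$, and Theorem 1 is proved. ∎

The simplest of these sum rules can be written down directly. With $\tilde V_n=V_n-2J$, Eq. (4) gives $m_{10}=\langle\tilde V\rangle$, $m_{20}=\langle\tilde V^2\rangle$ and

$$
\begin{aligned}
m_{30}&=\langle\tilde V^3\rangle+2J\langle\tilde V^2\rangle-2J\langle\tilde V_0\tilde V_1\rangle,\\
m_{51}&=10\langle\tilde V^3\rangle+32J\langle\tilde V^2\rangle-12J\langle\tilde V_0\tilde V_1\rangle+30J^2\langle\tilde V\rangle+20J^3.
\end{aligned}
$$

For every chain, therefore,

$$
8J\langle\tilde V_0\tilde V_1\rangle=m_{51}-10m_{30}-12Jm_{20}-30J^2m_{10}-20J^3. \tag{25}
$$

At zero temperature the neighbor correlation is mixed with $\langle\tilde V^3\rangle$. The thermal coefficient $m_{51}$ separates the two.

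Vibrations are in fact indispensable for the Corollary. Any zero-temperature spectrum $\mu_0$, including the Fibonacci spectrum with all its satellites, is reproduced by an ensemble of uniform chains $V_n\equiv E+2J$ with $E$ drawn from $\mu_0$. In contrast, no other chain, ergodic or not, reproduces the Fibonacci spectra over a range of temperatures. This follows from the Corollary because the Fibonacci law is mirror symmetric and, being ergodic, is not a mixture of other stationary laws.

If the two site energies are known, one temperature is enough for the Fibonacci lattice. The argument is related to the known characterization of Sturmian order through pair interactions [13].

**Theorem 2.** *Fix any $T\ge0$ and $L\ge1$. A chain with energies $V_A,V_B$ has the same moments $m_1,\dots,m_{L+1}$ as the Fibonacci lattice if and only if all its words of length $L$ have the Fibonacci frequencies. In particular, only the Fibonacci lattice has the Fibonacci spectrum at temperature $T$ among such chains.*

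*Proof.* The case $L=1$ follows from $m_1=\langle\tilde V\rangle$ and $m_2=\langle\tilde V^2\rangle+D^2$. For $L\ge2$, expand $H^{L+1}$ into hops and on-site factors. Two on-site factors can be at most $L-1$ sites apart, and this occurs only if they are joined by $L-1$ hops in one direction. Hence

$$
m_{L+1}=2(-J)^{L-1}\langle V_0V_{L-1}\rangle+(\text{a combination of frequencies of words of length }L-1). \tag{26}
$$

This proves the "if" part.

For the converse, suppose by induction that the frequencies of length $L-1$ agree. For each word $u$ of length $L-2$, consider the deviations of $\nu(aub)$ from the Fibonacci values, with $a,b\in\{A,B\}$. They form a $2\times2$ table with zero row and column sums. They therefore equal some number $c_u$ for $a=b$ and $-c_u$ for $a\ne b$.

If $uA$ or $uB$ is absent from the Fibonacci lattice, it has zero frequency in both chains, so $c_u=0$. The number of Fibonacci words grows by one with each added letter, so exactly one $u$ has both extensions. For this $u$, Eq. (26) gives

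$$
m_{L+1}-m_{L+1}^{\rm Fib}=2(-J)^{L-1}(V_B-V_A)^2\,c_u. \tag{27}
$$

Equality of the moments forces $c_u=0$. ∎

These results clarify the role of the number of coherently bound centers, $N^*\propto T^{-1/3}$. The estimate $N^*\approx15$ of Ref. [3] describes when one satellite ceases to stand out as a peak. It does not limit the length of the patterns recorded in the spectrum. By (27), the first departure from Fibonacci order changes the corresponding moment by an amount independent of temperature, even when $L\gg N^*$. By Theorem 1(a), the spectra also determine the Bragg peaks whose satellites lie under the main line. By Theorem 1(b), they contain strictly more information than diffraction, since they separate the Rudin–Shapiro chain from the random chain of Ref. [9].

The theorems concern exact spectra in the model (1)–(3). For a fixed word, the error in $\nu(u)+\nu(\bar u)$ is at most a constant times the errors in finitely many moments. We have not bounded this constant or the number $K$ in (7), and we expect long words to require high experimental precision. For site energies with infinitely many values we have proved only part (a).

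## V. Conclusions

We have determined which structural information is contained in the thermally broadened absorption of a Frenkel chain with finitely many kinds of centers. The spectra in any temperature interval fix all pattern frequencies up to mirror reflection, and each symmetrized frequency is given by a finite sum rule. For arbitrary bounded site energies the spectra fix the structure factor. Among chains with two given energies, a single spectrum identifies the Fibonacci lattice at any temperature. Thermal vibrations may hide individual satellites, but within this model they erase no information on the long-range order, and varying the temperature supplies information that the zero-temperature spectrum lacks.
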